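\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\E{\mathbb E}
\def\C{\mathbb C}
\def\vt{\vartheta}
\def\ep{\varepsilon}

\begin{document}

\title[Coupled matrices and lattice gauge theory]{Two coupled random matrices from lattice gauge theory: hard edge universality at nonzero chemical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the staggered Dirac operator with chemical potential $\mu$ in $U(N)$ or $SU(N)$ gauge theory on a fixed lattice, at any 't~Hooft coupling. Its off-diagonal blocks are two coupled random matrices with dependent, non-Gaussian entries. We prove that if the chiral condensate is positive and $\mu$ is of order $N^{-1/2}$, then as $N\to\infty$ this pair has the same hard edge limit as Osborn's Gaussian two-matrix model. The gauge theory enters only through two macroscopic constants, the condensate and the pion decay constant. In particular, the complex Dirac eigenvalues follow Osborn's law, and the singular values of the product of the two blocks are governed by the critical kernel of Akemann--Strahov and Liu. At strong coupling both constants are shown to be positive, so that the result is unconditional there.
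\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Fix a finite connected bipartite graph with $V$ sites, all of degree $q\ge3$; multiple edges are allowed. Each edge $e$ joins an even site $x(e)$ to an odd site $y(e)$ and carries a matrix $U_e$ in $\mathsf G=U(N)$ or $SU(N)$. We study the probability measure
\begin{equation}\label{gibbs}
\mathcal Z^{-1}\exp\{NS(U)\}\prod_e dU_e,\qquad S(U)=\Re\Tr\mathcal P(U,U^*),
\end{equation}
where $dU_e$ is Haar measure and $\mathcal P$ is a fixed noncommutative polynomial. No smallness or convexity is assumed. Put $n=NV/2$. For complex weights $w=(w_e)$, let $Z[w]$ be the $n\times n$ matrix
\[
(Z[w]\psi)_y=\sum_{e:\,y(e)=y}w_eU_e\psi_{x(e)},\qquad \psi_x\in\C^N .
\]
Given $|c_e|=1$ and $j_e\in[-1,1]$, set $Z(\mu)=Z[(c_ee^{\mu j_e})]$ and
\begin{equation}\label{dirac}
D(\mu)=\begin{pmatrix}0&X_1\\-X_2&0\end{pmatrix},\qquad X_1=Z(\mu),\quad X_2=Z(-\bar\mu)^* .
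\end{equation}
The main example is a torus of dimension $d\ge2$ with even sides and the Wilson action $S=b\sum_\square\Re\Tr U_\square$. Here the $c_e$ are the staggered signs, and $j_e\in\{0,\pm1\}$ is the time component of $e$, directed from $y(e)$ to $x(e)$. Then $D(\mu)$ is the staggered Dirac operator with baryon chemical potential $\mu$, without the customary factor $1/2$.

Shuryak and Verbaarschot \cite{SV} proposed that the small Dirac eigenvalues at $\mu=0$ behave like those of a chiral Gaussian matrix when chiral symmetry is broken. For $\mu\neq0$, Osborn \cite{Os} proposed the model \eqref{dirac} with
\begin{equation}\label{osborn}
Z(\mu)=n^{-1/2}(A+\mu B),
\end{equation}
where $A$ and $B$ are independent Ginibre matrices, that is, matrices with independent standard complex Gaussian entries. He determined its complex eigenvalues, and the case of imaginary $\mu$ was solved in \cite{ADOS}. Akemann and Strahov \cite{AS1,AS2} and Liu \cite{Liu} then studied the singular values of $X_1X_2$. They found a hard edge transition at the scale $\mu^2\asymp1/n$, described by a critical kernel which interpolates between the Bessel kernel and the Meijer G-kernel.

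The physical interest of these formulas rests on the expectation that they hold for the gauge theory itself. The evidence for this is numerical, or goes through the effective chiral Lagrangian \cite{SpV,BA}, whose validity is assumed. Narayanan and Neuberger \cite{NN} put forward, and tested at $\mu=0$, the hypothesis that random matrix statistics appear already on a fixed lattice as $N\to\infty$. We work in that limit.

The closest rigorous results concern other ensembles. Che and Lopatto \cite{CL} proved universality of the least singular value for a sum of two independent unitarily invariant matrices. Figalli and Guionnet \cite{FG} proved local universality for perturbative several-matrix models. Guionnet, Huang and Wang \cite{GHW} proved bulk universality for polynomials in independent Wigner matrices. We know of no derivation of Osborn's statistics from a measure of the form \eqref{gibbs}, even for $S=0$.

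The chemical potential is hard to control because it changes $Z(0)$ by a matrix of norm $N^{-1/2}$, whereas the level spacing is $N^{-1}$. One must show that the matrix elements of the current $Z'(0)$ between the lowest singular vectors are of order $N^{-1/2}$, that they are asymptotically Gaussian, and that their variance is a macroscopic quantity. We do this by descending through the scales. At each scale, the randomness of a single link provides a Ginibre component at the bottom of the spectrum.

Several ideas are borrowed. The use of a small Gaussian component goes back to Johansson \cite{Jo}, and the net argument is in the style of \cite{RV}. The Fock space computation is related to Lehner's \cite{Le}, and the H\"older exponent $1/3$ is Biane's \cite{Bi}. The square root gain for the current is an analogue of eigenstate thermalization for Wigner matrices \cite{CES}. Conditional measures were used to recover the Bessel process in \cite{MS}, and orthogonal expansions of determinants appear in \cite{BCG}.

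The main results are stated in the next subsection. Sect.~\ref{s2} shows that one link can move all the low modes, and Sect.~\ref{s3} treats a deformed Ginibre matrix. These are combined in Sect.~\ref{s4} to prove the local laws. The hard edge limit is derived in Sect.~\ref{s5}, and strong coupling is discussed in Sect.~\ref{s6}.

\subsection{Main results}

We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms. Let $Z=Z(0)$ and $J=Z'(0)$, and let $s_1\le\dots\le s_n$ be the singular values of $Z$. For $\eta>0$ define
\begin{gather*}
W_\eta(Z,J)=(ZZ^*+\eta^2)^{-1/2}J(Z^*Z+\eta^2)^{-1/2},\\
\Sigma_N(\eta)=\frac1n\sum_{j}\frac{\eta}{s_j^2+\eta^2},\qquad F_N(\eta)=\frac{\eta^2}{n}\|W_\eta(Z,J)\|_2^2 .
\end{gather*}
Thus $\Sigma_N(\eta)=(NV)^{-1}\Tr(D(0)+\eta)^{-1}$ is the chiral condensate per colour at quark mass $\eta$. The quantity $F_N(\eta)$ is a current susceptibility, which plays the role of the squared pion decay constant per colour. We denote by $\Sigma_N$ and $F_N$ their values at the power of $2$ in $[N^{-1/2},2N^{-1/2})$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-N^c}$ for some $c>0$ and all large $N$.

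The first result shows that these quantities stay nearly constant from small macroscopic scales almost down to the level spacing.

\begin{theorem}[Local laws]\label{local}
Let $0<\ep<1/2$ and $\varsigma,\gamma>0$. There are $c,C>0$ such that w.o.p.\ the following hold for all $N^{-1+\ep}\le\eta'\le\eta\le1$.
\begin{itemize}
\item[(i)] $|\Sigma_N(\eta)-\Sigma_N(\eta')|\le C\eta^c$.
\item[(ii)] If $\Sigma_N\ge\varsigma$, then $\|W_\eta(Z,J)\|\le C\eta^{-3/2-\gamma}$.
\item[(iii)] If $\Sigma_N\ge\varsigma$ and $\eta,\eta'$ are powers of $2$, then $|F_N(\eta)-F_N(\eta')|\le C\eta^c$.
\end{itemize}
\end{theorem}

Next we describe the limit. Let $\xi_1<\xi_2<\cdots$ be the limit in law of the singular values of $2\sqrt nA$, so that $(\xi_j^2)$ is the Bessel point process of index $0$. Let $\mathcal G$ be an independent infinite Ginibre matrix and put $\Xi=\diag(\xi_j)$. A subscript $r$ denotes the upper left $r\times r$ corner, and finite matrices are extended by zero to operators on $\ell^2$. We show in Sect.~\ref{s5} that for every $z\in\C$ the limit
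\begin{equation}\label{R}
\mathcal R(z)=\lim_{r\to\infty}(\Xi_r+z\mathcal G_r)^{-1}
\end{equation}
exists in probability, in Hilbert--Schmidt norm.

\begin{theorem}[Hard edge limit]\label{main}
Suppose that along a sequence of $N$ the pair $(\Sigma_N,F_N)$ converges in law to $(\Sigma,F)$, with $\Sigma>0$ almost surely. Then there are random unitary matrices $\mathcal U_N,\mathcal V_N$, defined on an extension of the probability space, such that
\[
\frac1{2n\Sigma_N}\,\mathcal V_N\,Z\big(\theta/\sqrt n\big)^{-1}\,\mathcal U_N\ \longrightarrow\ \mathcal R\big(2\sqrt F\,\theta\big)
\]
in law, for the operator norm. The convergence is joint in finitely many $\theta\in\C$ and with $(\Sigma_N,F_N)$, and $\mathcal R$ is independent of $(\Sigma,F)$. The same convergence holds for Osborn's model \eqref{osborn}, with $\Sigma_N=\Sigma=F=1$.
\end{theorem}

By Theorem \ref{local}, $\Sigma$ and $F$ are the constants obtained by letting first $N\to\infty$ and then $\eta\to0$. So the hypothesis $\Sigma>0$ is chiral symmetry breaking in the usual sense. If $1/\Sigma_N$ is tight, then convergent subsequences exist. We allow $(\Sigma,F)$ to be random, which covers coexisting phases.

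The critical kernel of \cite{Liu}, for square matrices without spikes, is
\[
K_{\mathrm{II}}(\tau;x,y)=\frac{2}{(2\pi i)^2}\oint du\oint dv\,K_0\big(2\sqrt{(1-u)x}\big)\,I_0\big(2\sqrt{(1-v)y}\big)\frac{e^{-\tau/u+\tau/v}}{u-v},
\]
where the contours are circles about the origin with $|v|<|u|<1$.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main} assume $F>0$ almost surely. Let $\mu=\theta/\sqrt n$ with $\theta>0$, and put $\tau_N=4F_N\theta^2$ and $\tau=4F\theta^2$. The limits below are described conditionally on $F$.
\begin{itemize}
\item[(i)] The squared singular values of $n^2\Sigma_N^2\tau_N^{-1}X_1X_2$ converge to the determinantal point process with kernel $K_{\mathrm{II}}(\tau;\cdot,\cdot)$.
\item[(ii)] The complex eigenvalues of $2n\Sigma_ND(\mu)$ converge to the same point process as those of $2nD(\mu')$ in Osborn's model with $4n\mu'^2=\tau$.
\item[(iii)] For real $\theta_1,\dots,\theta_m$, the spectra of $2n\Sigma_ND(i\theta_a/\sqrt n)$ have the same joint limit as those of $2nD(i\theta_a\sqrt{F/n})$ in Osborn's model.
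\end{itemize}
\end{corollary}

The limits in (ii) and (iii) are computed in \cite{Os} and, for two spectra, in \cite{ADOS}. By \cite[Theorem 5.2]{Liu}, the rescaled kernel $K_{\mathrm{II}}$ tends to the Bessel kernel as $\tau\to0$ and to the Meijer G-kernel as $\tau\to\infty$. Hence (i) exhibits this transition in the gauge theory. The hypotheses can be verified at strong coupling.

\begin{prop}\label{strong}
For the staggered operator on a fixed torus with the Wilson action, there is $b_0>0$ such that for $|b|\le b_0$ both $\Sigma_N$ and $F_N$ are bounded away from $0$ and $\infty$ with probability tending to one. For $b=0$ they converge in probability to
\[
\Sigma=\frac{\sqrt{2d-1}}{2d},\qquad F=\frac{2d-1}{2d(d-1)} .
\]
\end{prop}

\begin{remark}
The lattice is fixed, and the measure \eqref{gibbs} contains no quark determinant. Beyond strong coupling we do not decide when $\Sigma>0$, nor whether $\Sigma>0$ implies $F>0$. We expect that light dynamical quarks can be included, and that for fixed $\mu>0$ the product $X_1X_2$ has the Meijer G-kernel as its limit whenever both blocks have positive density at zero. Neither statement is proved here.
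\end{remark}

In what follows, error terms for matrices refer to the operator norm, and
\[
H(X)=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.
\]
In Sect.~\ref{s2}, in Proposition \ref{reduction} and in the proof of Theorem \ref{local}(i), we allow $Z=Z[c]$ with any weights $1/2\le|c_e|\le2$. The constants are uniform in such weights, and in $\mathcal P$ when its degree and coefficients are bounded.

\section{Low modes at a single link}\label{s2}

The graph has $qV/2\ge V+1$ edges. We can therefore fix a spanning tree and two edges $e_0,f$ outside it. Write $x_0=x(e_0)$ and $y_0=y(e_0)$.

\begin{prop}\label{trans}
There is $\delta>0$ such that, with probability at least $1-Ce^{-N}$, all $\psi,\phi\in\C^n$ satisfy
\begin{equation}\label{T}
\|Z\psi\|+\|Z^*\phi\|+\|U_{e_0}\psi_{x_0}-\phi_{y_0}\|\ge\delta(\|\psi\|+\|\phi\|).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: Comparison with Haar measure.}
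Fix $\psi,\phi$ and put $u_e=U_e\psi_{x(e)}$ and $u'_e=U_e^*\phi_{y(e)}$. The left side of \eqref{T} is a function of these vectors. We claim that their joint law is at most $e^{CN}$ times their law under Haar measure.

Multiplying each link by a unitary $g_e$ with $\operatorname{rank}(g_e-1)\le3$ changes $NS$ by at most $CN$. Any two values of $(u_e)$ are related by left multiplications of this kind, with $g_e\in SU(N)$, and these carry one conditional Haar law to the other. So the density of $(u_e)$ relative to its Haar law varies by a factor at most $e^{CN}$. Given $(u_e)$, the same argument applies to $(u'_e)$, using right multiplications by $g_e$ that fix $\psi_{x(e)}$. This proves the claim.

Under Haar measure the links are independent, and $u_e$ and $u'_e$ are each uniform on a sphere. Given $u_e$, the vector $u_e'$ is uniform on a sphere of radius $r_e=\operatorname{dist}(\phi_{y(e)},\C u_e)$ in an affine complex hyperplane. A uniform point on such a sphere of radius at least $r$ lies in a given ball of radius $\epsilon$ with probability at most $(C\epsilon/r)^{2N-3}$. Also $\mathbb P(r_e\le\epsilon)\le(\epsilon/\|\phi_{y(e)}\|)^{2N-2}$.

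\textbf{Step 2: Low modes charge every site.}
We show that for some $\delta_1>0$, with probability at least $1-Ce^{-N}$, every unit vector with $\|Z\psi\|\le\delta_1$ satisfies $\|\psi_x\|\ge\delta_1$ for all $x$. Let $m=V/2$. Choose $1/m=t_0>t_1>\dots>t_m=\delta_1$, each sufficiently small in terms of its predecessor.

If $\psi$ is a counterexample, then some interval $[t_{i+1},t_i)$ contains none of the norms $\|\psi_x\|$. The set $I=\{x:\|\psi_x\|\ge t_i\}$ is nonempty and proper. Since the graph is regular and connected, $I$ has at least $|I|+1$ neighbours.

Put $\epsilon=t_{i+1}$. In a net of cardinality $(C/\epsilon)^{2N|I|}$ we find $\psi'$ supported on $I$, with $\|\psi'_x\|\ge t_i/2$ on $I$ and $\|Z\psi'\|\le C\epsilon$. Different odd sites involve different links. So for fixed $\psi'$ this has probability at most $e^{CN}(C\epsilon/t_i)^{(2N-3)(|I|+1)}$. For small $\epsilon$ the union bound over the net is at most $e^{-N}$. The same statement holds for $Z^*$.

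\textbf{Step 3: Counting equations.}
Suppose that $\|\psi\|+\|\phi\|=1$ and the left side of \eqref{T} is at most $\epsilon\ll\delta_1^3$. Step 2 applies to the larger of the two vectors. By the last term of \eqref{T} it then applies to the other one. Hence all blocks of $\psi$ and $\phi$ have norm at least $\delta_1^2/4$.

Pass to a net of cardinality $(C/\epsilon)^{2NV}$ and fix a point of it. There is one approximate equation at $e_0$, and one at each site, namely $(Z\psi)_y=O(\epsilon)$ or $(Z^*\phi)_x=O(\epsilon)$. Root the tree at $x(f)$. Under Haar measure, reveal in order:
\begin{itemize}
\item[(1)] the links outside the tree other than $f$;
\item[(2)] the vector $u_f$;
\item[(3)] the tree links, from the leaves to the root;
\item[(4)] the vector $u'_f$.
\end{itemize}
The equation at $e_0$ has probability at most $(C\epsilon)^{2N-3}$. The equation at a site other than the root is decided when the link to its parent is revealed, and has the same bound conditionally. Finally, either $r_f\le\sqrt\epsilon$, which costs a factor $(C\sqrt\epsilon)^{2N-3}$ at stage (2), or the equation at the root costs this factor at stage (4).

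By Step 1 the total probability is at most $e^{CN}(C\epsilon)^{(2N-3)(V+1/2)}$. This beats the size of the net when $\epsilon$ is small.
\end{proof}

\section{A deformed Ginibre matrix}\label{s3}

Let $K\le k$, let $Y'$ be a deterministic $K\times K$ matrix, and let $Y=Y'+k^{-1/2}\Gamma$ with $\Gamma$ Ginibre. Write $\tr=k^{-1}\Tr$ and
\[
v(x)=\tr\frac{x}{Y^*Y+x^2},\qquad h(\omega)=\tr\frac1{Y'^*Y'+\omega^2}.
\]
For $0<x\le1$ let $\omega=\omega(x)$ be the unique positive solution of $\omega(1-h(\omega))=x$. As $\omega h\le\min(\omega,1/\omega)$, we have $x\le\omega\le2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{stab}
\frac{dx}{d\omega}=1-h+2\omega^2\tr(Y'^*Y'+\omega^2)^{-2}\ge1-h+2\omega^2h^2\ge\frac{\omega^2}8 .
\end{equation}
Consequently
\begin{equation}\label{holder}
0\le\omega(x)-\omega(x')\le Cx^{1/3},\qquad 0<x'\le x\le1 .
\end{equation}

\begin{prop}\label{gauss}
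For large $k$, each of the following holds with probability at least $1-e^{-k^{1/3}}$, with absolute constants.
\begin{itemize}
\item[(i)] $|v(x)-\omega(x)|\le2x$ for all $x\in[k^{-1/10},1]$.
\item[(ii)] For a given $x\in[k^{-1/10},1]$ and a given deterministic $K\times K$ matrix $B$,
\[
\|W_x(Y,B)\|\le C\omega(x)^{-5/2}x^{-3/2}\|B\| .
\]
\end{itemize}
\end{prop}

The trivial bound in (ii) is $x^{-2}\|B\|$. The gain of $x^{1/2}$ is what makes $N^{-1/2}$ the right scale for $\mu$.

We use the following case of \cite[Theorems 2.8 and 2.10]{BBH}. Let $X=A_0+\sum g_iA_i$ be Hermitian of size at most $4k$, with independent standard real Gaussians $g_i$. Assume that $\|\sum A_i^2\|\le C$ and that the covariance matrix of the entries of $X$ has norm at most $C/k$. Let $X_{\rm free}$ be obtained by replacing the $g_i$ by free semicircular variables, and let $\mathsf E$ be the partial trace over these variables. Then
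\begin{equation}\label{bbh1}
\|\E(X-ix)^{-1}-\mathsf E(X_{\rm free}-ix)^{-1}\|\le Ck^{-1}x^{-5},
\end{equation}
and with probability at least $1-e^{-\sqrt k}$,
\begin{equation}\label{bbh2}
\operatorname{sp}(X)\subset\operatorname{sp}(X_{\rm free})+Ck^{-1/4}(\log k)[-1,1].
\end{equation}

\begin{proof}[Proof of Proposition \ref{gauss}]
\textbf{Step 1: Factorization in the free model.}
Let $H'=H(Y')$. On the full Fock space the free model of $H(Y)$ is $\mathbf H=H'+l+l^*$, where $l=\sum A_i\otimes l_i$ and the $l_i$ are creation operators. For a $2K\times2K$ matrix $T$,
\[
l^*Tl=\sum A_iTA_i=\diag(\tr T_{22},\tr T_{11}).
\]
Put $G_\pm=(H'\mp i\omega)^{-1}$ and $V_\pm=-G_\pm l$. Then $V_\pm^*V_\pm=h=1-x/\omega<1$. So
\[
R_\pm:=(H'+l\mp i\omega)^{-1}=(1-V_\pm)^{-1}G_\pm
\]
exists. Since $l^*G_+l=i\omega h$, we have $\mathbf H-ix=(G_+^{-1}+l^*)G_+(G_+^{-1}+l)$. That is,
\begin{equation}\label{WH}
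g:=(\mathbf H-ix)^{-1}=R_+(H'-i\omega)R_-^* .
\end{equation}
As $l^*$ kills the vacuum, $\mathsf Eg=G_+$. By \eqref{bbh1}, $\E v(x)=\omega-x+O(k^{-1/2})$. The function $v(x)$ of $\Gamma$ has Lipschitz constant at most $1/(kx^2)$. Gaussian concentration on a grid of mesh $1/k$ in $x$ now gives (i).

\textbf{Step 2: The free bound.}
Let $\Lambda=H'+l$ and $\mathcal D=H'^2+\omega^2-ll^*$. The part of $(\Lambda+i\omega)(H'-i\omega)(\Lambda^*+i\omega)$ which is odd in $\omega$ equals $i\omega\mathcal D$. Together with \eqref{WH} and $R_+-R_-=2i\omega R_+R_-$, this gives
\begin{equation}\label{img}
\Im g=\frac1{4\omega}(R_+-R_-)\,\mathcal D\,(R_+-R_-)^* .
\end{equation}
Moreover $G_+\mathcal DG_+^*=1-V_+V_+^*$ lies between $0$ and $1$, so $\mathcal D\ge0$. Set $\Theta=R_+\mathcal D^{1/2}$. Then
\[
\|(1-V_+)\Theta\|\le1,\qquad \Theta\Theta^*=(1-V_+)^{-1}+(1-V_+^*)^{-1}-1,\qquad\|\Theta\|^2\le4\omega/x .
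\]
It follows that for every matrix $T$,
\begin{equation}\label{contract}
\|\Theta^*T\Theta-\Theta^*V_+^*TV_+\Theta\|\le2\|T\|\,\|\Theta\| .
\end{equation}

Let $\chi=\diag(I_K,-I_K)$. If $T$ is block off-diagonal, or $T=\chi$, then $\Tr G_+^*TG_+=\Tr T(H'^2+\omega^2)^{-1}=0$. Hence $V_+^*TV_+$ is a multiple of $\chi$, of norm at most $\|T\|$. For $T=\chi$ the multiple is $\frac12\tr G_+^2=1-dx/d\omega$, because $\chi G_+^*\chi=-G_+$.

So \eqref{contract} and \eqref{stab} give $\|\Theta^*\chi\Theta\|\le C\omega^{-2}\|\Theta\|$. A second use of \eqref{contract} gives $\|\Theta^*T\Theta\|\le C\omega^{-2}\|T\|\|\Theta\|$ for all block off-diagonal $T$.

Now $R_-\mathcal D^{1/2}=-\chi\Theta\chi$, and multiplication by $\chi$ preserves block off-diagonal matrices. Taking $\|B\|=1$, we obtain from \eqref{img} that
\[
\|(\Im g)^{1/2}H(B)(\Im g)^{1/2}\|\le\beta:=C\omega^{-5/2}x^{-1/2}.
\]
Equivalently, $\pm H(B)\le\beta(x+\mathbf H^2/x)$. We may assume $\beta\ge1$.

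\textbf{Step 3: Return to the random matrix.}
For real $|u|\le1/(2\beta)$ consider
\[
X_u=\begin{pmatrix}x+uH(B)&H(Y)\\H(Y)&-x\end{pmatrix}.
\]
In the free model the Schur complement $x+\mathbf H^2/x+uH(B)$ is at least $\frac12(x+\mathbf H^2/x)$. Block inversion shows that $(X_u)_{\rm free}$ has an inverse of norm at most $C/x$.

Apply \eqref{bbh2} on a grid of mesh $cx$ in $u$. With the required probability, $X_u$ is invertible for all $|u|\le1/(2\beta)$. The matrix $x+H(Y)^2/x+uH(B)$ is positive definite at $u=0$, so it stays positive definite on this interval. Hence $\|W_x(Y,B)\|\le2\beta/x$.
\end{proof}

\section{Gaussian reduction and local laws}\label{s4}

\subsection{Reduction at one scale}
Put
\[
\Upsilon(\ell)=\frac1n\sum_j(s_j^2+\ell^2)^{-1/2},
\]
so that $\Sigma_N(\ell)\le\Upsilon(\ell)\le1/\ell$. The next proposition says that, up to a nearly unitary change of bases, the spectrum below $\ell$ comes from a deformed Ginibre matrix. Its Gaussian part is independent of the other data, including the current.

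\begin{prop}\label{reduction}
There are $\ell_0,\vt_0>0$ with the following property. Let
\[
N^{-1+\ep}\le\ell\le\ell_0,\quad 1\le M\le1/\ell,\quad \ell^{1/4}\le\vt\le\vt_0,\quad k=\lceil3n\ell M\rceil .
\]
There is a number $\lambda\le\ell$ with $\lambda\asymp\vt\ell$, and on an extended probability space there are:
\begin{itemize}
\item a $\sigma$-field $\mathcal E$;
\item an integer $K\le k$, matrices $Y'$ and $T$ of sizes $K$ and $n-K$, and a linear map $w\mapsto\hat J[w]$ with $\|\hat J[w]\|\le C\|w\|_\infty$, all $\mathcal E$-measurable;
\item a $K\times K$ matrix $\Gamma$ which is Ginibre conditionally on $\mathcal E$;
\item random matrices $P_1,P_2$.
\end{itemize}
Set $Y=Y'+\lambda k^{-1/2}\Gamma$ and $\hat Z=\diag(Y,T)$. Then w.o.p., if $\Upsilon(\ell)\le M$, each $P_i$ is within $C\vt$ of a unitary matrix and
\begin{gather}
P_1ZP_2=\hat Z+O(\ell^{3/2}),\qquad P_1Z[w]P_2=\hat J[w]+O(\ell\|w\|_\infty)\quad\text{for all }w,\label{red}\\
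\|Y'\|+\|Y\|\le C\ell,\qquad\|T^{-1}\|\le2/\ell .\notag
\end{gather}
\end{prop}

\begin{proof}
Put $t=\vt^2\ell/M$. Objects defined on a measurable event of overwhelming probability are given trivial values off that event.

\textbf{Step 1: A Gaussian increment.}
Let $A$ be independent of $U$, with density proportional to $\exp(-N\|A\|_2^2/t)$ on the Lie algebra of $\mathsf G$. Let $U^0$ be the configuration obtained by replacing $U_{e_0}$ by $e^{-A}U_{e_0}$, and let $Z_0$ be the corresponding matrix. By invariance of Haar measure, the density of $A$ given $U^0$ is proportional to
\[
\exp\{-N\|A\|_2^2/t+Ng(A)\},
\]
where $g(A)$ is the action of $U^0$ with the link $e_0$ multiplied by $e^A$. Since $S$ is a trace polynomial and $e^{A}$ is unitary, $\nabla g$ is bounded and Lipschitz in operator norm, uniformly in $N$ and $U^0$.

Given $U^0$, realize $A$ as the value at time $0$ of the stationary diffusion
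\[
dA_s=\big(-A_s+\tfrac t2\nabla g(A_s)\big)ds+\sqrt{t/N}\,dB_s .
\]
Then $A=\tilde A+\frac t2\int_{-\infty}^0e^s\nabla g(A_s)\,ds$. Here $\tilde A=\sqrt{t/N}\int_{-\infty}^0e^sdB_s$ has the law of $A$ and is independent of $U^0$.

Each $A_s$ has the unconditional law of $A$, and $\E\exp(cN\|A\|^2/t)\le e^{CN}$. By Jensen's inequality, w.o.p.\ the three quantities $\|A\|$, $\|\tilde A\|$ and $\int e^s\|A_s\|ds$ are at most $C\sqrt t$. Hence
\begin{equation}\label{Aexp}
A=\tilde A+\tfrac t2\nabla g(0)+O(t^{3/2}).
\end{equation}

\textbf{Step 2: A weighted bound.}
Let $R_1,R_2$ be deterministic, with $\|R_i\|^2\le C/\ell$ and $\|R_i\|_2^2\le CnM$. Chevet's inequality \cite[Sect.~8.7]{Ve} gives
\[
\E\|R_1AR_2\|\le C\sqrt{t/N}\,\big(\|R_1\|\|R_2\|_2+\|R_1\|_2\|R_2\|\big)\le C\vt .
\]
By Gaussian concentration, $\|R_1AR_2\|\le C\vt$ with probability at least $1-e^{-N\ell}$.

Apply this conditionally on $U$, with $R=(H(Z)^2+\ell^2)^{-1/4}$. The part of $Z-Z_0$ that is not linear in $A$ is $O(t)$, and $t/\ell\le\vt$. Thus $\|RH(Z-Z_0)R\|\le C\vt$. As $R(H(Z)-i\ell)R$ is unitary, a Neumann series gives
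\[
\|(H(Z_0)-i\ell)^{-1}\|_1\le2\|R\|_2^2\le4nM .
\]
So the number $K$ of singular values of $Z_0$ in $[0,\ell]$ is at most $k$. Also $R_0=(H(Z_0)^2+\ell^2)^{-1/4}$ satisfies the assumptions above. Applying the same bound to $\tilde A$, conditionally on $U^0$, we get w.o.p.
\begin{equation}\label{form}
\|R_0H(Z-Z_0)R_0\|\le C\vt .
\end{equation}

\textbf{Step 3: Extraction of $\Gamma$.}
For small $\ell_0$, w.o.p.\ $U^0$ satisfies \eqref{T} with $\delta/2$. Let the columns of $\Phi_1$ and $\Psi_1$ be the left and right singular vectors of $Z_0$ with singular values at most $\delta/4$, in increasing order. Let $\Phi,\Psi$ be their first $K$ columns.

The first order change of $Z_0$ under an increment $X$ of the link is the matrix $\mathcal L(X)$ whose only nonzero block, in position $(y_0,x_0)$, is $c_{e_0}XU^0_{e_0}$. Thus
\[
\Phi_1^*\mathcal L(X)\Psi_1=a^*Xb,\qquad a=\bar c_{e_0}(\Phi_1)_{y_0},\quad b=U^0_{e_0}(\Psi_1)_{x_0}.
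\]
By \eqref{T} the matrix $(a\ b)$ is injective, with least singular value at least $c$. Choose $(\hat a\ \hat b)$ of bounded norm with $(\hat a\ \hat b)^*(a\ b)=I$. For a $K\times K$ matrix $X$, padded with zeros, put
\[
\mathcal JX=\hat aX\hat b^*-\hat bX^*\hat a^* .
\]
If $\mathsf G=SU(N)$, we make this traceless by subtracting a multiple of the projection onto $(\operatorname{ran}b)^\perp$, which has rank at least $N/2$. In both cases $\mathcal J$ is a real linear map into the Lie algebra. It is bounded for both the operator and Hilbert--Schmidt norms, and $a^*(\mathcal JX)b=X$.

Let $\sigma=c_0\sqrt{t/N}$ with $c_0$ small, and $\lambda=\sigma\sqrt k$. For Ginibre $\Gamma$, the covariance of $\sigma\mathcal J\Gamma$ is dominated by that of $\tilde A$. Given $U^0$ we may therefore write $\tilde A=A'+\sigma\mathcal J\Gamma$, with $A'$ and $\Gamma$ independent. Let $\mathcal E$ be generated by $U^0$ and $A'$. We have $\|\sigma\Gamma\|\le C\lambda$ w.o.p.

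Let $U^1$ be $U^0$ with the link $e_0$ multiplied by $\exp(A'+\frac t2\nabla g(0))$, and let $Z_1$ be the corresponding matrix. Both are $\mathcal E$-measurable. By \eqref{Aexp} and Duhamel's formula,
\[
\|U_{e_0}-U^1_{e_0}\|\le C\vt\ell,\qquad Z=Z_1+\sigma\mathcal L(\mathcal J\Gamma)+O(\ell^{3/2}).
\]
The matrix $\sigma\mathcal L(\mathcal J\Gamma)-\sigma\Phi\Gamma\Psi^*$ vanishes when compressed by $\Phi_1$ and $\Psi_1$. The other singular values of $Z_0$ exceed $\delta/4$, so this matrix equals $Z_0\alpha+\alpha'Z_0$ with $\|\alpha\|,\|\alpha'\|\le C\lambda$. Since $Z-Z_0=O(\sqrt\ell)$, we conclude that
\begin{equation}\label{mult}
(1-\alpha')Z(1-\alpha)=Z_1+\sigma\Phi\Gamma\Psi^*+O(\ell^{3/2}).
\end{equation}

\textbf{Step 4: Schur complement.}
In its singular bases, $Z_0=\diag(D_1,D_2)$ with $D_1\le\ell<D_2$. By \eqref{form} and $\|Z-Z_1\|\le C\vt\ell$,
\[
Z_1-Z_0=\diag(\ell,D_2)^{1/2}\,\mathcal W\,\diag(\ell,D_2)^{1/2},\qquad\|\mathcal W\|\le C\vt .
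\]
Let $T=(Z_1)_{22}=D_2^{1/2}(1+\mathcal W_{22})D_2^{1/2}$. Then $\|T^{-1}\|\le2/\ell$, and both $(Z_1)_{12}T^{-1}$ and $T^{-1}(Z_1)_{21}$ are $O(\vt)$. The Schur complement
\[
Y'=D_1+\ell\mathcal W_{11}-\ell\mathcal W_{12}(1+\mathcal W_{22})^{-1}\mathcal W_{21}
\]
has norm at most $2\ell$.

Block elimination gives $\mathcal E$-measurable matrices $P'_1,P'_2$, within $C\vt$ of unitaries, such that $P_1'(Z_1+\sigma\Phi\Gamma\Psi^*)P_2'=\hat Z$. Put $P_1=P_1'(1-\alpha')$ and $P_2=(1-\alpha)P_2'$. Let $\hat J[w]$ be $P_1'Z[w]P_2'$ evaluated at $U^1$. Then \eqref{red} follows from \eqref{mult} and the bounds on $\alpha$, $\alpha'$ and $U_{e_0}-U^1_{e_0}$.
\end{proof}

We record two consequences. For $\eta\ge\ell^{3/2}/\vt$, \eqref{red} gives
\begin{equation}\label{loewner}
\hat Z^*\hat Z+\eta^2=(1+O(\vt))\,P_2^*(Z^*Z+\eta^2)P_2
\end{equation}
as quadratic forms, and likewise on the left. So the singular values $\hat s_j$ of $\hat Z$ satisfy $\hat s_j^2+\eta^2=(1+O(\vt))(s_j^2+\eta^2)$. Also, the operator and Hilbert--Schmidt norms of $W_\eta(\hat Z,P_1JP_2)$ and $W_\eta(Z,J)$ agree up to a factor $1+O(\vt)$. We write $\hat J=\hat J[(c_ej_e)]$, so that $P_1JP_2=\hat J+O(\ell)$.

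Next let $v$ and $\omega$ be the functions of Sect.~\ref{s3} for $Y/\lambda$. The singular values of $T$ are at least $\ell/2$. Hence, for $\ell^{5/4}\le\eta\le\ell$,
\begin{equation}\label{sigmav}
\Sigma_N(\eta)=(1+O(\vt))\frac{k}{n\lambda}\,v(\eta/\lambda)+O(M\eta/\ell),\qquad\frac k{n\lambda}\asymp\frac M\vt .
\end{equation}

\subsection{Proof of Theorem \ref{local}}
For $\ell\ge N^{-1+\ep}$ put $\rho=\ell^{\ep/100}$. Then $k\ge N\ell\ge\rho^{-100}$. So Proposition \ref{gauss}, applied conditionally on $\mathcal E$, covers $x=\eta/\lambda$ for $\rho^{10}\ell\le\eta\le\lambda$. Each argument below uses $O(\log N)$ scales $\ell$, so all the events hold simultaneously w.o.p. Scales above a fixed small constant are covered by trivial bounds.

\textbf{Step 1: An upper bound for the density.}
Take $\vt=\vt_0$. We have $v\le C$, by Proposition \ref{gauss}(i) for $x\le1$ and trivially for $x\geq1$. So if $\Upsilon(\ell)\le M$, then \eqref{sigmav} gives
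\begin{equation}\label{wegner}
\Sigma_N(\eta)\le CM,\qquad\rho^{10}\ell\le\eta\le\ell .
\end{equation}
For $\eta\le\ell/2$ one has the elementary bound
\begin{equation}\label{ups}
\Upsilon(\eta)\le C\Upsilon(\ell)+C\int_\eta^\ell\Sigma_N(u)\frac{du}u .
\end{equation}
Therefore $\Upsilon(\ell^{1+\ep/10})\le CM\log(1/\ell)$.

Start from a small fixed scale $\ell_1$ with $M_1=1/\ell_1$. Iterate with $\ell_{i+1}=\ell_i^{1+\ep/10}$ and $M_{i+1}=\min\{CM_i\log(1/\ell_i),1/\ell_{i+1}\}$. Then $\log M_i=O(i^2)$, whereas $\log(1/\ell_i)$ grows geometrically. Thus $\Upsilon(\ell)\le C_\gamma\ell^{-\gamma}$ for every $\gamma>0$ and all $N^{-1+\ep}\le\ell\le1$.

\textbf{Step 2: Proof of (i).}
For small $\ell$ we can now take $M=\rho^{-1/4}$ and $\vt=\rho$. Let $\eta,\eta'\in[\rho^7\ell/2,\rho^7\ell]$, so that $\eta/\lambda\asymp\rho^6$. By Proposition \ref{gauss}(i) and \eqref{holder}, the two values of $v$ differ by $O(\rho^2)$. From \eqref{sigmav} and \eqref{wegner},
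\[
|\Sigma_N(\eta)-\Sigma_N(\eta')|\le C\big(\rho M+(M/\rho)\rho^2+M\rho^7\big)\le C\rho^{3/4}.
\]
Summing over dyadic ranges proves (i). In particular $\Sigma_N(\eta)\le C$, and $\Upsilon(\ell)\le C\log(1/\ell)$ by \eqref{ups}.

\textbf{Step 3: Proof of (ii).}
Assume $\Sigma_N\ge\varsigma$. By (i), $\Sigma_N(\eta)\ge\varsigma/2$ for all $\eta\ge N^{-1+\ep/2}$ below a small constant. Take $\vt=\vt_0$ and $M=C\log(1/\ell)$. Use \eqref{sigmav} at $\eta=\rho^{10}\ell$ and the monotonicity of $\omega$. For small $\ell$ this gives $\omega(x)\ge c\varsigma/M$ for all $x\ge\rho^{10}\ell/\lambda$.

Set $\mathcal N(\eta)=1+\eta^{3/2}\|W_\eta(Z,J)\|$. For $\rho^{10}\ell\le\eta\le\ell$ this is comparable to the same quantity for $(\hat Z,\hat J)$, by \eqref{loewner} and $\ell\eta^{-1/2}\le1$. We estimate the four blocks of $\eta^{3/2}W_\eta(\hat Z,\hat J)$.

When $\ell$ is replaced by $\eta$, the factors built from $T$ change by a bounded amount. Those built from $Y$ grow by at most $\ell/\eta$. So the three blocks involving $T$ are at most $C\mathcal N(\ell)$.

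The upper left block $B$ of $\hat J$ is $\mathcal E$-measurable. Since $\|Y\|\le C\ell$, we have $\|B\|\le C\sqrt\ell\,\mathcal N(\ell)$. For dyadic $\eta\le\lambda$, Proposition \ref{gauss}(ii) gives
\[
\eta^{3/2}\|W_\eta(Y,B)\|\le C\omega^{-5/2}\lambda^{-1/2}\|B\|\le CM^{5/2}\mathcal N(\ell).
\]
Values of $\mathcal N$ at comparable scales are comparable, and $\lambda\asymp\ell$. Hence
\[
\mathcal N(\eta)\le C\log^{5/2}(1/\ell)\,\mathcal N(\ell),\qquad\ell^{1+\ep/10}\le\eta\le\ell .
\]
The iteration of Step 1 yields $\mathcal N(\eta)\le C\eta^{-\gamma}$, which is (ii).

Let $\Pi_u,\Pi'_u$ be the projections onto the left and right singular vectors of $Z$ with singular values at most $u$. For $u\ge N^{-1+\ep}$ we have shown that
\begin{equation}\label{blocks}
\operatorname{rank}\Pi_u\le Cnu,\qquad\|\Pi_uJ\Pi_u'\|\le Cu^{1/2-\gamma}.
\end{equation}
So the block of $J$ between dyadic scales $u\le u'$ has norm at most $Cu'^{1/2-\gamma}$ and rank at most $Cnu$. Let $R=(H(Z)^2+\eta^2)^{-1/4}$. Summing over the blocks, and recalling that $\gamma$ is arbitrary, we get
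\begin{equation}\label{RJR}
\|RH(J)R\|\le C\eta^{-1/2-\gamma},\qquad\|RH(J)R\|_2^2\le Cn\eta^{-\gamma}.
\end{equation}

\textbf{Step 4: Proof of (iii).}
We write $F_N$ as a second derivative of a free energy. Let
\[
L_\eta(\theta)=\frac1n\log\big|\det\big(H(Z+\theta J)-i\eta\big)\big|,\qquad G=(H(Z)-i\eta)^{-1}.
\]
Then $L_\eta(\theta)-L_\eta(0)=n^{-1}\Re\Tr\log(1+GH(\theta J))$. Expand the logarithm and average over $\theta\in\{\pm r,\pm ir\}$. The linear term and the terms in $\theta^2$ and $\bar\theta^2$ cancel. The coefficient of $|\theta|^2$ is $-n^{-1}\Tr G_{11}JG_{22}J^*=F_N(\eta)$. Since $R^{-1}GR^{-1}$ is unitary, \eqref{RJR} bounds the remainder. For $r\le c\eta^{1/2+\gamma}$ we obtain
\begin{equation}\label{lap}
\tfrac14\sum_\theta L_\eta(\theta)-L_\eta(0)=r^2F_N(\eta)+O(r^3\eta^{-1/2-2\gamma}).
\end{equation}

On the other hand, $\frac12\partial_\eta L_\eta(\theta)$ is the condensate of $Z+\theta J=Z[(c_e(1+\theta j_e))]$, to which (i) applies. If $c_1<1$ is an exponent for which (i) holds, then at each of the five points $\theta$,
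\[
L_{2\eta}(\theta)-3L_\eta(\theta)+2L_{\eta/2}(\theta)=O(\eta^{1+c_1}).
\]
Take $r=\eta^{1/2+c_1/3}$ and $\gamma=c_1/24$, and use \eqref{lap} at the three scales. For dyadic $\eta$ we find
\[
F_N(2\eta)-3F_N(\eta)+2F_N(\eta/2)=O(\eta^{c_1/4}).
\]
So the differences $\Delta(\eta)=F_N(\eta)-F_N(\eta/2)$ satisfy $\Delta(\eta)=\frac12\Delta(2\eta)+O(\eta^{c_1/4})$. Hence $\Delta(\eta)=O(\eta^{c_1/4})$, and summation gives (iii). \qed

\section{Hard edge limits}\label{s5}

\subsection{The limiting operator}
Let $\xi^{(n)}_j$ be the singular values of $2\sqrt nA$, with $A$ an $n\times n$ Ginibre matrix. We use three standard properties of the Laguerre unitary ensemble, which follow from its determinantal structure and the Bessel asymptotics of its kernel \cite[Chapters 5 and 7]{Fo}.
\begin{itemize}
\item[(G1)] $(\xi^{(n)}_j)_j$ converges to $(\xi_j)_j$ in finite dimensional distributions.
\item[(G2)] $\mathbb P(\xi_j^{(n)}\le uj)\le(Cu)^j$, because the intensity is bounded. In particular $\sup_jj/\xi_j^{(n)}$ is tight.
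\item[(G3)] For $a>0$, $\xi^{(n)}_j/(\pi j)\to1$ in probability, uniformly in $n^a\le j\le n^{1/4}$.
\end{itemize}

\begin{lemma}\label{trunc}
Let $X=\diag(x_1,\dots,x_p)$ with $x_j\ge cj$. Let $\mathcal C$ be a random $p\times p$ matrix whose law is invariant under multiplication on either side by diagonal unitaries. Assume that each $m\times m$ minor of $\mathcal C$ has second moment at most $(\kappa m)^m$. For $r\le p$ put
\[
\mathsf d_r=\frac{\det(X_r+\mathcal C_r)}{\det X_r},\qquad\mathsf A_r=\frac{\operatorname{adj}(X_r+\mathcal C_r)}{\det X_r}.
\]
Then $\E|\mathsf d_p-\mathsf d_r|^2+\E\|\mathsf A_p-\mathsf A_r\|_2^2\le\epsilon_r$, where $\epsilon_r\to0$ depends only on $c$ and $\kappa$.
\end{lemma}

\begin{proof}
Write $x_I=\prod_{i\in I}x_i$. For $i\neq j$,
\[
\mathsf d_p=\sum_I\frac{\det\mathcal C_{I,I}}{x_I},\quad(\mathsf A_p)_{ii}=\sum_{I\not\ni i}\frac{\det\mathcal C_{I,I}}{x_ix_I},\quad(\mathsf A_p)_{ij}=\sum_{I\not\ni i,j}\pm\frac{\det\mathcal C_{I\cup i,I\cup j}}{x_ix_jx_I}.
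\]
The terms with all indices at most $r$ make up $\mathsf d_r$ and $\mathsf A_r$. Distinct minors are orthogonal in $L^2$, by the invariance. Finally,
\[
\sum_{I\subset\mathbb N,\,|I|=m}\ \prod_{i\in I}i^{-2}=\frac{\pi^{2m}}{(2m+1)!}.
\]
So the sums of second moments are dominated termwise by fixed convergent series, and we may take their tails for $\epsilon_r$.
\end{proof}

The lemma applies to $\mathcal C=z\mathcal G_p$, whose minors have second moment $m!|z|^{2m}$. Given $\Xi$, the sequences $\mathsf d_r$ and $\mathsf A_r$ therefore converge in $L^2$. By the same expansion, the limit $\mathsf d(z)$ is almost surely entire, with $\mathsf d(0)=1$. Its law is invariant under rotations of $z$, so $\mathsf d(z)\ne0$ almost surely for each fixed $z$. This proves \eqref{R}.

The lemma also applies when the law of $\mathcal C$ is invariant under all unitaries on both sides and $\|\mathcal C\|_2^2\le\kappa p^2$. Indeed, by the Cauchy--Binet formula and Maclaurin's inequality, the second moment of an $m\times m$ minor is then at most $\binom pm^{-1}(\kappa p)^m\le(\kappa m)^m$.

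We will use the lemma in the following way. Suppose it applies conditionally, with $1/c$ and $\kappa$ tight. If $(X_r,\mathcal C_r)\to(\Xi_r,z\mathcal G_r)$ in law for each $r$, then
\begin{equation}\label{principle}
(X+\mathcal C)^{-1}\longrightarrow\mathcal R(z)
\end{equation}
in law, and this holds jointly for finitely many matrices $\mathcal C$.

For Osborn's model, in the singular bases of $A$, the matrix $2nZ(\theta/\sqrt n)$ has the law of $\diag(\xi^{(n)})+2\theta\mathcal G_n$. So (G1), (G2) and \eqref{principle} prove the last assertion of Theorem \ref{main}.

\subsection{Proof of Theorem \ref{main}}
Here $o(1)$ means convergence to zero in probability. We write $X\prec Y$ if $\mathbb P(|X|>N^\gamma Y)\to0$ for every $\gamma>0$. Since $1/\Sigma_N$ is tight, Theorem \ref{local} is available for every $\ep$. Apply Proposition \ref{reduction} with
\[
\ell=N^{-3/4},\qquad M=C\log N,\qquad\vt=1/\log N,
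\]
and put $p=\lfloor N^{1/200}\rfloor$ and $m=\lfloor N^{1/5}\rfloor$. Now \eqref{loewner} holds for all $\eta\ge1/N$. Since $\ell\le u^{1/2}$ for $u\ge1/N$, the bounds \eqref{blocks} and \eqref{RJR} also hold for $(\hat Z,\hat J)$.

\textbf{Step 1: Singular values of intermediate size.}
Let $\eta=\eta_N$ lie between $p/N$ and $m/N$. By Theorem \ref{local}(i), the measure $\nu_N=(n\eta\Sigma_N)^{-1}\sum_j\delta_{\hat s_j/\eta}$ satisfies
\[
\int\frac u{s^2+u^2}\,d\nu_N(s)\to1\qquad\text{for all }u>0 .
\]
By the continuity theorem for Stieltjes transforms, $\nu_N\to\frac2\pi ds$ vaguely on $[0,\infty)$. This holds for every choice of $\eta_N$. Hence, uniformly for $p\le j\le m$,
\begin{equation}\label{rigid}
2n\Sigma_N\hat s_j=(1+o(1))\pi j,\qquad\sum_{i>j}\hat s_i^{-2}\prec N^2/j .
\end{equation}
The second bound follows from the boundedness of $\Sigma_N(\hat s_j)$. In particular $\hat s_m\ll\ell$, so $\hat s_1,\dots,\hat s_m$ are singular values of $Y$.

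\textbf{Step 2: The lowest block.}
Let $\mathcal H$ be generated by $\mathcal E$ and the terms of index $j>p$ in the singular value decomposition of $Y$. In suitable $\mathcal H$-measurable orthonormal bases,
\[
\hat Z=\diag(Q,\hat D),\qquad\hat D=\diag(\hat s_{p+1},\dots,\hat s_n),
\]
where $Q$ is $p\times p$. A subscript $11$ now denotes the corresponding $p\times p$ block. By the Jacobian of the singular value decomposition, the density of $Q$ given $\mathcal H$ is proportional to
\[
\mathbf 1_{\{\|Q\|<\hat s_{p+1}\}}\prod_{p<j\le K}\det\big(s_j(Y)^2-Q^*Q\big)^2\exp\{-k\lambda^{-2}\|Q-Y'_{11}\|_2^2\}.
\]

We show that the exponential is almost constant. Take $x=N^{-1/40}$. By \eqref{sigmav} and Proposition \ref{gauss}(i), $\omega(x)^{-1}\prec1$. Since $\hat s_p\le x\lambda$, Proposition \ref{gauss}(ii) with $B=Y'$ gives $\|Y'_{11}\|\prec x^{1/2}\ell$. Also $k\lambda^{-2}\prec N/\ell$. On the support of the density, the oscillation of the exponent is therefore
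\[
\prec\frac N\ell\cdot p\cdot\frac pN\Big(\frac pN+x^{1/2}\ell\Big)\prec N^{-1/400}.
\]
By \eqref{rigid}, the logarithm of the product over $j>m$ has oscillation $\prec p^3/m$.

These bounds concern $\mathcal H$-measurable quantities. So, after changing $Q$ on an event of probability $o(1)$, we may assume that
\begin{equation}\label{haar}
Q=u\diag(\hat s_1,\dots,\hat s_p)v^* .
\end{equation}
Here $u,v$ are Haar unitaries, independent of each other, of $\mathcal H$ and of the singular values. Given $\mathcal H$, the singular values have density proportional to
\begin{equation}\label{dlr}
\prod_{i\le p}\hat s_i\prod_{i\le p,\ i<j\le m}(\hat s_j^2-\hat s_i^2)^2\ \mathbf 1_{\{0<\hat s_1<\dots<\hat s_m\}}.
\end{equation}

\textbf{Step 3: The smallest singular values.}
The logarithm of \eqref{dlr} has nonnegative mixed second derivatives in $(\hat s_1,\dots,\hat s_m)$, and its support is a sublattice. By the Holley--Preston inequality \cite{KR}, the law of $(\hat s_1,\dots,\hat s_p)$ is stochastically increasing in the boundary values $(\hat s_{p+1},\dots,\hat s_m)$. It is also covariant under dilations. Let $\nu^0$ be this law for the boundary values $\pi j$, and put
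\[
\hat\Sigma=\frac{\pi p}{2n\hat s_{p+1}}=\Sigma_N+o(1),
\]
which is $\mathcal H$-measurable. By \eqref{rigid}, the conditional law of $(2n\hat\Sigma\hat s_j)_{j\le p}$ lies stochastically between the dilates of $\nu^0$ by two factors $1\pm o(1)$.

The same is true of $(\xi^{(n)}_j)_{j\le p}$, up to $o(1)$ in total variation. Indeed its conditional density also has the form \eqref{dlr}, up to a factor $1+o(1)$ by (G2), and (G3) replaces \eqref{rigid}. Now (G1) and (G2) show that, conditionally on $\mathcal H$, the matrix
\[
X=\diag(2n\hat\Sigma\hat s_j)_{j\le p}
\]
satisfies $X_r\to\Xi_r$ in law for every $r$, and that $\sup_jj/X_{jj}$ is tight.

\textbf{Step 4: The current.}
By \eqref{blocks}, $\|\hat J_{11}\|\prec(p/N)^{1/2}$. We claim that the $\mathcal H$-measurable quantity
\[
\hat F=n\hat\Sigma^2p^{-2}\|\hat J_{11}\|_2^2
\]
equals $F_N+o(1)$. Take a dyadic $\eta\asymp\sqrt p/N$ and put $w_i=\eta/(\hat s_i^2+\eta^2)$. By Theorem \ref{local}(iii) and \eqref{loewner},
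\[
F_N=\frac{\eta^2}n\|W_\eta(\hat Z,\hat J)\|_2^2+o(1).
\]
The error $O(\ell)$ in $\hat J$ changes the square root of this expression by only $O(\ell\eta^{-1/2})$. By \eqref{blocks}, the block between dyadic scales $\eta\le a\le a'$ contributes $\prec\eta^2/(aa')$. So the pairs of singular vectors with an index above $p$ contribute $\prec p^{-1/2}$. Therefore
\[
F_N=\frac1n\sum_{i,j\le p}w_iw_j\,|(u^*\hat J_{11}v)_{ij}|^2+o(1).
\]
By \eqref{rigid} and Theorem \ref{local}(i), $\sum_{i\le p}w_i=n\hat\Sigma(1+o(1))$. So the mean of the main term over $u,v$ is $\hat F(1+o(1))$. Its square root is a Lipschitz function of $(u,v)$ with constant at most $Cn^{-1/2}\eta^{-1}\|\hat J_{11}\|\prec1$. By concentration of Haar measure \cite[Chapter 5]{Me}, the fluctuations are $\prec p^{-1/2}$. This proves the claim.

Put $\mathcal B=2\sqrt n\,\hat\Sigma\hat J_{11}$. Then $\|\mathcal B\|_2^2=4\hat Fp^2$ and $\|\mathcal B\|\prec\sqrt p$. For fixed $i,j$, the columns of $v$ satisfy
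\[
p^{-1}\langle\mathcal Bv_i,\mathcal Bv_j\rangle=4\hat F\delta_{ij}+o(1),
\]
since the variance is at most $Cp^{-4}\Tr(\mathcal B^*\mathcal B)^2\prec1/p$. A fixed corner of $\sqrt p\,u$ is asymptotically Ginibre, and $u$ is independent of $v$. Hence, conditionally on $\mathcal H$ and $X$,
\begin{equation}\label{clt}
(u^*\mathcal Bv)_r\ \text{ is asymptotically distributed as }\ 2\sqrt{\hat F}\,\mathcal G_r .
\end{equation}

\textbf{Step 5: Conclusion.}
Let $\mu=\theta/\sqrt n$. By \eqref{red},
\[
P_1Z(\mu)P_2=\hat Z+\hat\Delta+O(N^{-9/8}),\qquad\hat\Delta=\hat J[(c_e(e^{\mu j_e}-1))]=\mu\hat J+O(1/N),
\]
and $\hat\Delta$ is $\mathcal E$-measurable. With $\eta=\hat s_{p+1}$, \eqref{RJR} gives
\[
\hat\Delta=\diag(\eta,\hat D)^{1/2}\,\mathcal W\,\diag(\eta,\hat D)^{1/2},\qquad\|\mathcal W\|\prec p^{-1/2}.
\]
Block elimination, as in Step 4 of Proposition \ref{reduction}, yields
\[
\hat Z+\hat\Delta=(1+o(1))\diag(Q+\mathcal C,\,T')(1+o(1)),\qquad\|T'^{-1}\|\prec N/p .
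\]
The matrix $\mathcal C=\hat\Delta_{11}-\eta\mathcal W_{12}(1+\mathcal W_{22})^{-1}\mathcal W_{21}$ is $\mathcal H$-measurable, and $\|\mathcal C-\mu\hat J_{11}\|\prec1/N$.

Thus $\mathcal C'=2n\hat\Sigma\,\mathcal C$ differs from $\theta\mathcal B$ by a matrix of Hilbert--Schmidt norm $\prec\sqrt p$. After multiplication by $u^*$ and $v$, each entry of this difference is $o(1)$. Moreover $\|\mathcal C'\|_2/p$ is tight. By \eqref{haar},
\[
(2n\hat\Sigma)^{-1}v^*(Q+\mathcal C)^{-1}u=(X+u^*\mathcal C'v)^{-1}.
\]
By Step 3, \eqref{clt} and \eqref{principle}, this converges to $\mathcal R(2\sqrt F\theta)$. The convergence is joint in finitely many $\theta$ and with $(\hat\Sigma,\hat F)$, and $\mathcal R$ is independent of $(\Sigma,F)$.

In particular $N^{-1}\|(\hat Z+\hat\Delta)^{-1}\|$ is tight. So the block $T'^{-1}$, the factors $1+o(1)$ and the error $O(N^{-9/8})$ are negligible, and $P_1,P_2$ can be replaced by unitaries. Composing these with the changes of basis above, none of which depends on $\theta$, we obtain $\mathcal U_N$ and $\mathcal V_N$. \qed

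\begin{proof}[Proof of Corollary \ref{cor}]
For real $\mu$ we have $(X_1X_2)^{-1}=(Z(-\mu)^{-1})^*Z(\mu)^{-1}$. So Theorem \ref{main} gives
\[
(2n\Sigma_N)^{-2}\,\mathcal U_N^*(X_1X_2)^{-1}\mathcal U_N\longrightarrow\mathcal R(-\sqrt\tau)^*\,\mathcal R(\sqrt\tau).
\]
Osborn's model with $4n\mu'^2=\tau$ has the same limit. The singular values of a compact operator, and its nonzero eigenvalues counted with algebraic multiplicity, depend continuously on the operator in norm. The eigenvalues of $D(\mu)$ are the square roots, with both signs, of those of $-X_1X_2$. This proves (ii). Part (iii) follows in the same way from the singular values of $Z(i\theta_a/\sqrt n)^{-1}$.

For (i), \cite[Theorem 1.3(ii)]{Liu} concerns the product $\frac12(A+\mu'B)(A-\mu'B)^*$, whose coupling parameter is $\mu'^2$. If $4n\mu'^2\to\tau$, then the correlation kernel of its squared singular values, after multiplying them by $\alpha^2$ with $\alpha\sim2n/\tau$, converges to $K_{\mathrm{II}}(\tau;\cdot,\cdot)$ locally uniformly on $(0,\infty)^2$. In the normalization \eqref{osborn} these points are, up to a factor tending to one, the squared singular values of $n^2\tau^{-1}X_1X_2$. This identifies the common limit.
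\end{proof}

\section{On the two constants at strong coupling}\label{s6}

\begin{proof}[Proof of Proposition \ref{strong}]
First let $b=0$ and fix $\eta>0$. By asymptotic freeness of Haar unitaries \cite{Vo}, $\Sigma_N(\eta)$ and $F_N(\eta)$ converge to the corresponding quantities on the universal cover. This is the tree of degree $q=2d$, on which the signs $c_e$ can be gauged away.

Let $\zeta>0$ solve $\zeta(\eta+(q-1)\zeta)=1$. On the tree, the entry of $\eta(H(Z)^2+\eta^2)^{-1}$ between two sites at distance $2r$ is
\[
\Sigma(\eta)(-\zeta^2)^r,\qquad\Sigma(\eta)=\frac1{\eta+q\zeta}.
\]
So a pair of edges $e,e'$ at distance $r$ in the line graph contributes $\Sigma(\eta)^2(-\zeta^2)^rj_ej_{e'}$ to $F(\eta)$. Here $(-1)^rj_ej_{e'}$ is the product of the time components of the first and last steps of the path through $e$ and $e'$.

The $q-1$ nonbacktracking continuations of a step sum, as vectors, to that step. Hence $\sum_{e'}(-1)^rj_ej_{e'}=2j_e^2$ for each $r\ge1$. There are two time-like edges per even site, and therefore
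\[
F(\eta)=2\Sigma(\eta)^2\,\frac{1+\zeta^2}{1-\zeta^2}.
\]
As $\eta\to0$ we have $\zeta^2\to1/(q-1)$, which gives the stated values. Theorem \ref{local} transfers them to $\Sigma_N$ and $F_N$.

Now let $|b|\le1$, so that the constants in Theorem \ref{local} are uniform. Take $\varsigma$ to be half of the above value of $\Sigma$. Fix a dyadic $\eta$ so small that the errors $C\eta^c$, and the distances of $\Sigma(\eta)$ and $F(\eta)$ from their limits, are at most a small number $\epsilon$.

Both $\Sigma_N(\eta)$ and $F_N(\eta)$ are Lipschitz functions of the links, with constant $C(\eta)N^{-1/2}$ in Hilbert--Schmidt norm. Under Haar measure they therefore deviate from their limits by more than $\epsilon$ with probability at most $e^{-cN^2}$ \cite[Chapter 5]{Me}. The density in \eqref{gibbs} is at most $e^{C|b|N^2}$. For small $|b|$ these deviations remain improbable. By Theorem \ref{local}, $\Sigma_N$ and $F_N$ then lie within $3\epsilon$ of their values at $b=0$, with probability tending to one.
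\end{proof}

\end{document}
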